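\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title[Superdiffusive elephant random walks]{Sharp Gaussian approximation for superdiffusive elephant random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For memory parameter $\alpha\in(1/2,1)$, Kubota and Takei proved a central limit theorem and a law of the iterated logarithm for the deviation of an elephant random walk from its random drift, assuming that the bias converges to a limit in $[0,1)$. We allow an arbitrary bias sequence and give a necessary and sufficient condition for this deviation to be asymptotically Gaussian, with an optimal Berry--Esseen bound. For the original walk, the distance to the normal law is asymptotic to an explicit multiple of $n^{2\alpha-2}$. Under a condition weaker than that of Kubota and Takei, we also prove a strong approximation with the optimal Koml\'os--Major--Tusn\'ady error $O(\log n)$. The Brownian motion is independent of the random drift, but its clock is not. For the original walk, the random part of the clock can be dropped if and only if $\alpha\le 7/8$.
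\end{abstract}

\maketitle

\section{Introduction}

The elephant random walk of Sch\"utz and Trimper \cite{ST} is a walk on $\mathbb Z$ each of whose steps depends on the whole past. We work with the biased version studied in \cite{KT}. Fix $\alpha\in(1/2,1)$, $\beta\in[-1,1]$ and a sequence $\{\eps_n\}\subset[-1,1]$.
\begin{itemize}
\item The first step $X_1\in\{-1,1\}$ has mean $\beta$.
\item With probability $\alpha$, the step $X_{n+1}$ is a copy of a uniformly chosen earlier step. Otherwise it is a fresh sign with mean $\eps_n$.
\end{itemize}
Put $S_n=X_1+\dots+X_n$ and $\F_n=\sigma(X_1,\dots,X_n)$. Let $H_n^\pm=(n\pm S_n)/2$ count the steps in each direction. Then
\begin{equation}\label{eq:model}
P(X_{n+1}=\pm1\mid\F_n)=\alpha\,\frac{H_n^\pm}{n}+(1-\alpha)\,\frac{1\pm\eps_n}{2}.
\end{equation}
The original walk with memory parameter $p$ corresponds to $\eps_n\equiv0$ and $\alpha=2p-1$. Set
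\[
a_n:=\prod_{k=1}^{n-1}\Big(1+\frac\alpha k\Big)=\frac{n^\alpha(1+O(1/n))}{\Gamma(\alpha+1)},\qquad M_n:=\frac{S_n-E[S_n]}{a_n}.
\]
Since $\alpha>1/2$, the martingale $\{M_n\}$ converges a.s.\ and in $L^2$ to a random variable $W$ (see \cite{Bercu,KT}). Our subject is the fluctuation around the random drift,
\[
D_n:=S_n-E[S_n]-Wa_n=-a_n(W-M_n).
\]

We first recall what is known. Kubota and Takei \cite[Theorem 2.3 of the arXiv version]{KT} proved that if $\eps_n\to\eps\in[0,1)$, then $D_n$ obeys the central limit theorem and the law of the iterated logarithm with variance $\frac{1-\eps^2}{2\alpha-1}n$. Shiozawa \cite{Shi} allowed $\eps_n\to1$ under further assumptions. Tokumitsu and Yano \cite{TY} removed the convergence of $\eps_n$, under conditions that keep $\Var X_n$ away from zero. Both papers also let $\alpha$ depend on time, which we do not. For $\eps_n\equiv1$ the limit is a mixture of normal laws \cite{MiT}. A stable functional limit theorem is given in \cite{Tok}.

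Less is known about rates. Zhang \cite[Theorem 3.2]{Zhang} approximated $D_n$ almost surely by a Gaussian process, for unbiased walks in any dimension, with error $o(n^{1/2-\tau})$ for some $\tau>0$. The Berry--Esseen bounds of \cite{FHM,DFHM} and the optimal rates of Murahara and Tokumitsu \cite{MuT} concern $\alpha\le1/2$. The local limit theorem of \cite{TV} concerns $S_n$ itself. We know of no earlier rate in the central limit theorem for $D_n$.

In this paper we determine exactly when $D_n$ is asymptotically Gaussian, and we find the optimal error in both the distributional and the almost sure approximation. Section \ref{sec:results} contains the statements. The criterion and the rates of convergence are proved in Section \ref{sec:clt}, and the strong approximation in Section \ref{sec:kmt}. Section \ref{sec:sharp} deals with its sharpness and with constant bias. The tools we quote, and two lemmas on Gaussian measures, are collected in the appendix.

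\section{Results}\label{sec:results}

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Put
\[
H_n:=\min(H_n^+,H_n^-),\qquad h_n:=\frac{n-|E[S_n]|}{2a_n}.
\]

\subsection{The criterion and the rate of convergence}

As we shall see in \eqref{eq:h}, $h_n\to\infty$ if and only if
\begin{equation}\label{eq:div}
\sum_{n=1}^\infty\frac{1-\eps_n}{n^\alpha}=\infty\quad\text{and}\quad\sum_{n=1}^\infty\frac{1+\eps_n}{n^\alpha}=\infty .
\end{equation}

\begin{theorem}\label{thm:crit}
Let $\{\eps_n\}\subset[-1,1]$ be arbitrary.
\begin{itemize}
\item[(i)] If \eqref{eq:div} holds, then, with $C$ depending only on $\alpha$,
\begin{equation}\label{eq:BE}
\sup_x\Big|P\big(D_n\le x\sqrt{\Var D_n}\big)-\Phi(x)\Big|\le C\Big(\frac1{h_n^2}+\frac1{\sqrt{a_nh_n}}\Big)\to0,
\end{equation}
and
\[
\limsup_{n\to\infty}\pm\frac{D_n}{\sqrt{2\Var(D_n)\log\log n}}=1\quad\text{a.s.}
\]
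\item[(ii)] If \eqref{eq:div} fails, then $H_n/a_n$ converges a.s.\ to a finite limit $\widehat H$, and $D_n/\sqrt{a_n}$ converges in distribution to $2\widehat H^{1/2}Z$, where $Z$ is standard normal and independent of $\widehat H$. No deterministic affine normalization of $D_n$ has a nondegenerate normal limit.
\end{itemize}
\end{theorem}

If $\eps_n\to\eps\in[0,1)$, then \eqref{eq:div} holds and $\Var D_n\sim\frac{1-\eps^2}{2\alpha-1}n$, so (i) contains the theorem of \cite{KT}. Behind Theorem \ref{thm:crit} is a conditional expansion that needs no hypothesis on the bias.

\begin{theorem}\label{thm:edge}
Let $\Sigma_n^2:=E[D_n^2\mid\F_n]$ and $\gamma_n:=E[D_n^3\mid\F_n]/\Sigma_n^3$. On $\{H_n\ge1\}$ we have $|\gamma_n|\le C/\sqrt{H_n}$ and
\[
\sup_x\Big|P(D_n\le x\Sigma_n\mid\F_n)-\Phi(x)-\frac{\gamma_n}6(1-x^2)\varphi(x)\Big|\le\frac C{H_n},
\]
where $C$ depends only on $\alpha$.
\end{theorem}

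For constant bias $\eps_n\equiv\eps\in(-1,1)$ we write
\[
\rho:=\frac{2\alpha-1}{1-\eps^2},\qquad L:=\lim_{n\to\infty}\frac{S_n-\eps n}{n^\alpha}=\frac{W+\beta-\eps}{\Gamma(\alpha+1)} .
\]

\begin{theorem}\label{thm:rate}
Let $\eps_n\equiv\eps\in(-1,1)$. Uniformly in $x$,
\begin{align*}
P\big(D_n\le x\sqrt{n/\rho}\big)=\Phi(x)+\varphi(x)\Big\{&\frac{\rho\eps E[L]\,x}{n^{1-\alpha}}
+\frac{\rho E[L^2]}{2}\cdot\frac{\alpha^2x+\rho\eps^2(3x-x^3)}{n^{2-2\alpha}}\\
&+\frac{4\eps(1-\eps^2)\rho^{3/2}}{3(3\alpha-1)}\cdot\frac{1-x^2}{\sqrt n}\Big\}+o(n^{2\alpha-2}).
\end{align*}
If $\sqrt{n/\rho}$ is replaced by $\sqrt{\Var D_n}$, the expansion holds with the first term in braces and the term $\alpha^2x$ deleted, and with $E[L^2]$ replaced by $\Var L$.
\end{theorem}

For the original walk $E[L^2]=1/((2\alpha-1)\Gamma(2\alpha))$ (see \cite{ST,Bercu}). Hence for every $\alpha\in(1/2,1)$,
\[
\sup_x\Big|P\Big(D_n\le x\sqrt{\tfrac n{2\alpha-1}}\Big)-\Phi(x)\Big|\sim\frac{\alpha^2}{2\sqrt{2\pi e}\,\Gamma(2\alpha)}\,n^{2\alpha-2}.
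\]
For $\alpha<3/4$ this is smaller than $n^{-1/2}$. For constant $\eps\neq0$ we have $h_n\asymp n^{1-\alpha}$, and the two sides of \eqref{eq:BE} have the same order $n^{2\alpha-2}+n^{-1/2}$. So neither term in \eqref{eq:BE} can be improved in general.

\subsection{Strong approximation}

For $k\ge2$ and $y\in\mathbb R$ put
\[
\mu_k:=E[X_k],\quad b_k:=a_k-a_{k-1},\quad m_k(y):=\mu_k+b_ky,\quad v_k(y):=1-m_k(y)^2,
\]
and define the clock
\[
t_n(y):=\sum_{k>n}\frac{\max(v_k(y),0)}{a_k^2}.
\]
We shall use the condition
\begin{equation}\label{eq:theta}
\liminf_{n\to\infty}\frac{n-|E[S_n]|}{n^\theta}>0 .
\end{equation}
It holds with $\theta=1$ under the hypothesis of \cite{KT}, and with $\theta=\alpha$ under \eqref{eq:div}.

\begin{theorem}\label{thm:kmt}
\begin{itemize}
\item[(i)] Assume \eqref{eq:div}, and \eqref{eq:theta} for some $\theta>2/3$; the latter is automatic if $\alpha>2/3$. On a suitable probability space there is a standard Brownian motion $B$, independent of $W$, such that
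\begin{equation}\label{eq:kmt}
S_n=E[S_n]+Wa_n+a_nB\big(t_n(W)\big)+O(\log n)\quad\text{a.s.}
\end{equation}
\item[(ii)] The error is optimal: if \eqref{eq:theta} holds with $\theta=1$, then for every Brownian motion $B$ independent of $W$,
\[
\limsup_{n\to\infty}\frac{|D_n-a_nB(t_n(W))|}{\log n}>0\quad\text{a.s.}
\]
\item[(iii)] The exponent $2/3$ is optimal: if $\alpha<\theta<2/3$, there is a bias sequence satisfying \eqref{eq:div} and \eqref{eq:theta} for which \eqref{eq:kmt} fails for every Brownian motion independent of $W$.
\end{itemize}
\end{theorem}

The error in \eqref{eq:kmt} is the one obtained by Koml\'os, Major and Tusn\'ady \cite{KMT} for independent steps. Kurtz \cite{Kurtz} obtained a logarithmic error for density dependent Markov chains, on bounded time intervals and with a diffusion as the approximating process. For constant bias our clock is explicit, and a further phase transition appears.

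\begin{theorem}\label{thm:const}
Let $\eps_n\equiv\eps\in(-1,1)$.
\begin{itemize}
\item[(i)] There is a Brownian motion $B$, independent of $L$, such that a.s.
\[
S_n=\eps n+Ln^\alpha+n^\alpha B\Big(\frac{n^{1-2\alpha}}\rho-\frac{2\eps L}{n^\alpha}-\frac{\alpha^2L^2}{n}\Big)+O(\log n).
\]
\item[(ii)] A Brownian motion $B'$ with
\[
S_n=\eps n+Ln^\alpha+n^\alpha B'\big(n^{1-2\alpha}/\rho\big)+O(\log n)\quad\text{a.s.}
\]
exists on some probability space if and only if either $\eps=0$ and $\alpha\le7/8$, or $\eps\ne0$ and $\alpha\le3/4$. It can then be taken independent of $L$.
\end{itemize}
\end{theorem}

We do not settle the borderline case $\theta=2/3$ of Theorem \ref{thm:kmt}, and we give no strong approximation when \eqref{eq:div} fails.

\section{The criterion and the rate of convergence}\label{sec:clt}

For $k\ge2$ write $\bar m_k:=m_k(M_{k-1})$, $\bar v_k:=v_k(M_{k-1})$ and $\xi_k:=X_k-\bar m_k$. Since $b_k=\alpha a_{k-1}/(k-1)$, \eqref{eq:model} gives
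\[
E[X_k\mid\F_{k-1}]=\bar m_k,\qquad E[\xi_k^2\mid\F_{k-1}]=\bar v_k,\qquad d_k:=M_k-M_{k-1}=\frac{\xi_k}{a_k}.
\]
We use freely that $b_k\asymp a_k/k$, $a_{2k}\le2a_k$, and
\[
\frac{1-O(1/k)}{a_k}\le\sum_{j>k}\frac{b_j}{a_j^2}\le\frac1{a_k}.
\]
As $|d_k|\le2/a_k$, Azuma's inequality shows that $M_n$ has Gaussian tails, uniformly in $n$.

Let $h_n^\pm:=E[H_n^\pm]/a_n$, so that $h_n=\min(h_n^+,h_n^-)$ and $H_n^\pm=a_n(h_n^\pm\pm M_n/2)$. Taking expectations in \eqref{eq:model} gives
\begin{equation}\label{eq:h}
\begin{aligned}
h_n^\pm&=\frac{1\pm\beta}2+\frac{1-\alpha}2\sum_{l<n}\frac{1\pm\eps_l}{a_{l+1}},\\
\frac{1\pm\mu_k}2&=b_kh_{k-1}^\pm+(1-\alpha)\frac{1\pm\eps_{k-1}}2 .
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:mu}
1-|\mu_k|\ge2b_kh_{k-1}.
\end{equation}

The walk is a Markov chain, and it can be started at time $k$ from any point of $\{-k,-k+2,\dots,k\}$. Call $y$ \emph{admissible at time $k$} if $|E[S_k]+a_ky|\le k$. For such $y$ we have $|m_j(y)|\le1$ for all $j>k$. Indeed, $m_j$ is affine, and at the two extreme values of $y$ it is the mean of $X_j$ for the chain started there. Put
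\[
V_k:=E[(W-M_k)^2\mid\F_k],\quad K_k:=E[(W-M_k)^3\mid\F_k],\quad\pi_k:=\prod_{j>k}\Big(1-\frac{b_j^2}{a_j^2}\Big).
\]
Then $1-\pi_k=\alpha^2/k+O(k^{-2})$. Both $V_k$ and $K_k$ are functions of $S_k$.

\begin{lemma}\label{lem:mom}
We have $V_k=\widetilde V_k(M_k)$ and $K_k=\sum_{j>k}E[\kappa_j(M_{j-1})\mid\F_k]$, where
\[
\widetilde V_k(y):=\sum_{j>k}\frac{\pi_jv_j(y)}{a_j^2},\qquad
\kappa_j(y):=v_j(y)\Big\{\frac{3\widetilde V_j'(y)}{a_j^2}-\frac{2(3\pi_j-2)m_j(y)}{a_j^3}\Big\}.
\]
Moreover, with $C$ depending only on $\alpha$:
\begin{itemize}
\item[(i)] $a_k^2V_k\ge\alpha H_k/4$ and $|K_k|\le CV_k/a_k$;
\item[(ii)] $|\widetilde V_k'(y)|\le2/a_k$ for $y$ admissible at time $k$, and changing $S_k$ by $2$ changes $K_k$ by at most $C/a_k^3$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\pi_j-\pi_{j-1}=\pi_jb_j^2/a_j^2$, the quadratic polynomial $\widetilde V_k$ has leading coefficient $-(1-\pi_k)$. Hence
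\[
E[\widetilde V_k(M_k)\mid\F_{k-1}]=\widetilde V_k(M_{k-1})-(1-\pi_k)\frac{\bar v_k}{a_k^2}=\widetilde V_{k-1}(M_{k-1})-\frac{\bar v_k}{a_k^2}.
\]
Iterating gives $\widetilde V_k(M_k)=\sum_{j>k}E[\bar v_j\mid\F_k]/a_j^2=V_k$. Next,
\begin{equation}\label{eq:K}
K_{j-1}-E[K_j\mid\F_{j-1}]=E[d_j^3+3d_jV_j\mid\F_{j-1}].
\end{equation}
Expanding $\widetilde V_j(M_{j-1}+d_j)$ and using $E[\xi_j^3\mid\F_{j-1}]=-2\bar m_j\bar v_j$, we see that the right side is $\kappa_j(M_{j-1})$. This gives the formula for $K_k$.

The bound on $\widetilde V_k'$ follows from $|v_j'(y)|\le2b_j$. Together with $|\widetilde V_j''|\le C/j$, the same bounds give, for $y$ admissible at time $j-1$,
\[
|\kappa_j(y)|\le Cv_j(y)/a_j^3,\qquad|\kappa_j'(y)|\le Cb_j/a_j^3 .
\]
The first inequality yields $|K_k|\le CV_k/a_k$. Now start two chains at time $k$ at distance $2$, and drive them by the same uniform variables. They stay ordered, and their martingales satisfy $E|M_j-M_j'|=2/a_k$. So the two values of $K_k$ differ by at most $Ca_k^{-1}\sum_{j>k}b_j/a_j^3\le C/a_k^3$.

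Finally, for $k<j\le2k$,
\[
\bar v_j\ge2\min_\pm P(X_j=\pm1\mid\F_{j-1})\ge\alpha H_k/k .
\]
Summing over these $j$ gives the lower bound on $V_k$.
\end{proof}

The next proof is a version of Lindeberg's replacement method; compare \cite{Bolt}. We replace the future of the martingale by its own conditional Edgeworth approximation. Because the martingale has infinitely many future steps, the errors are integrable over all frequencies, and there is neither a logarithmic loss nor a lattice correction.

\begin{proof}[Proof of Theorem \ref{thm:edge}]
We have $\Sigma_n^2=a_n^2V_n$ and $\gamma_n=-K_n/V_n^{3/2}$, so the bound on $\gamma_n$ follows from Lemma \ref{lem:mom} (i). We may therefore assume $H_n\ge h_*$ for a large constant $h_*$. For real $u$ and $z=iu$ put
\[
f_k:=\exp\big(zM_k+z^2V_k/2\big)\big(1+z^3K_k/6\big).
\]
Then $f_k\to e^{zW}$ boundedly.

Fix $k>n$ and condition on $\F_{k-1}$. Abbreviate $a=a_k$, $\xi=\xi_k$, $v=\bar v_k$, $V=V_{k-1}$, $\kappa=\kappa_k(M_{k-1})$ and $s=|u|/a$. Since $X_k$ takes two values, Lemma \ref{lem:mom} gives
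\[
V_k-V=\lambda\xi-v/a^2,\qquad K_k-K_{k-1}=\lambda'\xi-\kappa,
\]
with $\F_{k-1}$-measurable coefficients satisfying $|\lambda|\le2/a^2$ and $|\lambda'|\le C/a^3$. By \eqref{eq:K}, $\kappa=E[\xi^3]/a^3+3\lambda v/a$. Set
\[
\zeta:=\frac{z\xi}a+\frac{z^2}2\Big(\lambda\xi-\frac v{a^2}\Big),\qquad\zeta':=\frac{z^3}6(\lambda'\xi-\kappa).
\]
Then $E[f_k]-f_{k-1}$ equals $\exp(zM_{k-1}+z^2V/2)$ times
\begin{equation}\label{eq:three}
\big(E[e^\zeta-1]+E[\zeta']\big)+\frac{z^3K_{k-1}}6E[e^\zeta-1]+E[(e^\zeta-1)\zeta'].
\end{equation}
We have
\[
|\zeta|\le(s+s^2)(|\xi|+v),\qquad\operatorname{Re}\zeta\le3s^2,\qquad|\zeta'|\le Cs^3(|\xi|+v),
\]
and $E[(|\xi|+v)^r]\le C_rv$ for $r\ge1$. Expand $e^\zeta$ to third order. The terms in $z^2$ cancel in expectation, leaving
\[
E[e^\zeta-1]=z^3\kappa/6+O\big(vs^4e^{Cs^2}\big).
\]
Also $E[\zeta']=-z^3\kappa/6$ and $|u^3K_{k-1}|\le Csu^2V$. Thus \eqref{eq:three} is $O\big(vs^4(1+u^2V)e^{C_1s^2}\big)$ for some constant $C_1$.

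Since $a^2V\ge\alpha H_{k-1}/4\ge\alpha h_*/4$, we can choose $h_*$ so that $C_1s^2\le u^2V/4$. Then
\[
\int_{\mathbb R}\big|E[f_k\mid\F_{k-1}]-f_{k-1}\big|\frac{du}{|u|}\le\frac{Cv}{a^4}\int_0^\infty u^3e^{-u^2V/8}\,du\le\frac{C\bar v_k}{H_{k-1}^2}.
\]
For either sign $\bar v_k\le4P(X_k=\pm1\mid\F_{k-1})$, and $H^\pm$ increases by one at each step in its direction. Therefore
\[
E\Big[\sum_{k>n}\frac{\bar v_k}{H_{k-1}^2}\,\Big|\,\F_n\Big]\le4\sum_\pm E\Big[\sum_{k>n}\frac{1_{\{X_k=\pm1\}}}{(H_{k-1}^\pm)^2}\,\Big|\,\F_n\Big]\le8\sum_{j\ge H_n}\frac1{j^2}\le\frac{16}{H_n}.
\]
Telescoping gives $\int|E[e^{iuW}\mid\F_n]-f_n|\,du/|u|\le C/H_n$. The theorem follows from Esseen's smoothing inequality, with the cutoff sent to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
(i) We may assume that $h_n$ exceeds a large constant. Since $H_n\ge a_n(h_n-|M_n|/2)$, Lemma \ref{lem:mom} gives
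\begin{equation}\label{eq:EV}
E[V_n]\ge ch_n/a_n,\qquad\Var V_n\le4\Var(M_n)/a_n^2\le C/a_n^2 .
\end{equation}
So $r:=V_n/E[V_n]$ has mean $1$ and variance at most $C/h_n^2$. Outside an event of probability at most $C/h_n^2$ we have $H_n\ge a_nh_n/2$, and then Theorem \ref{thm:edge} gives
\[
P\big(D_n\le x\sqrt{\Var D_n}\mid\F_n\big)=\Phi(x/\sqrt r)+O\big((a_nh_n)^{-1/2}\big).
\]
Uniformly in $x$ and $r>0$,
\[
\Phi(x/\sqrt r)=\Phi(x)-\tfrac12(r-1)x\varphi(x)+O((r-1)^2).
\]
Taking expectations proves \eqref{eq:BE}.

For the law of the iterated logarithm we check the conditions of Theorem \ref{thm:heyde}, with $s_k^2=E[V_{k-1}]$. By \eqref{eq:EV}, $a_k^2s_k^2\ge c\min_\pm E[H_{k-1}^\pm]\to\infty$. Hence the terms in condition (b) vanish for large $k$. Also, summing over large $k$,
\[
\sum_k\frac{E[d_k^4]}{s_k^4}\le\sum_k\frac{4(1-\mu_k^2)}{a_k^4s_k^4}\le C\sum_\pm\sum_k\frac{E[H_k^\pm]-E[H_{k-1}^\pm]}{E[H_{k-1}^\pm]^2}<\infty .
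\]
This gives (c). It also shows that the martingale series $\sum_k(d_k^2-\bar v_k/a_k^2)/s_k^2$ converges a.s. By summation by parts, $\sum_{k\ge n}(d_k^2-\bar v_k/a_k^2)=o(s_n^2)$ a.s. Moreover, by \eqref{eq:mu},
\[
\Big|\frac{\bar v_k}{1-\mu_k^2}-1\Big|\le\frac{|M_{k-1}|}{h_{k-1}}\to0\quad\text{a.s.\ and in }L^1 .
\]
So $\sum_{k\ge n}\bar v_k/a_k^2\sim s_n^2$ a.s., and (a) holds. Finally $cn^{-\alpha}\le s_n^2\le Cn^{1-2\alpha}$ for large $n$, so $\log|\log s_n^2|\sim\log\log n$.

(ii) By symmetry, suppose that $h_\infty^-:=\lim h_n^-<\infty$. Then $H_n^-/a_n\to\widehat H:=h_\infty^--W/2$, and $H_n=H_n^-$ eventually. Put $\delta_j=(1-\alpha)(1-\eps_{j-1})/2$. By \eqref{eq:h}, $v_j(M_n)=4q_j(1-q_j)$ with
\[
q_j=b_j(h_{j-1}^--M_n/2)+\delta_j .
\]
Here $b_j\to0$, and $a_n\sum_{j>n}\delta_j/a_j^2\le\sum_{j>n}\delta_j/a_j\to0$. So Lemma \ref{lem:mom} gives $\Sigma_n^2/a_n=a_nV_n\to4\widehat H$ a.s.

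On $\{\widehat H>0\}$ we have $H_n\to\infty$, and Theorem \ref{thm:edge} applies. On $\{\widehat H=0\}$ the conditional variance of $D_n/\sqrt{a_n}$ tends to zero. In both cases the conditional law of $D_n/\sqrt{a_n}$ tends to $N(0,4\widehat H)$, which proves the convergence.

If the walk is deterministic, then $D_n\equiv0$. Otherwise $\Var W>0$, so $E[\widehat H^2]>E[\widehat H]^2$. The limit law then has kurtosis larger than $3$, and the convergence of types theorem gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Here $E[S_n]=\eps n+(\beta-\eps)a_n$, so
\begin{equation}\label{eq:mconst}
m_j(y)=\eps+b_j(y+\beta-\eps).
\end{equation}
Put $x_n:=S_n/n-\eps=a_n(M_n+\beta-\eps)/n$. Then
\[
E[x_n]=E[L]n^{\alpha-1}+O(1/n),\quad E[x_n^2]\sim E[L^2]n^{2\alpha-2},\quad E|x_n|^3=O(n^{3\alpha-3}).
\]
Inserting \eqref{eq:mconst} in the formula for $\widetilde V_n$ gives
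\[
r_n:=\rho\Sigma_n^2/n=1-\rho(2\eps x_n+\alpha^2x_n^2)+O(1/n).
\]
Similarly, $a_j\widetilde V_j'(y)=-2\eps+O(b_j(1+|y|))$. Hence
\[
a_j^3\kappa_j(M_{j-1})=-8\eps(1-\eps^2)+O\big(b_j(1+|M_{j-1}|)\big),
\]
and therefore
\[
E\Big|a_n^3K_n+\frac{8\eps(1-\eps^2)}{3\alpha-1}\,n\Big|=O(n^\alpha).
\]
For small fixed $\eta>0$, the event $\{|x_n|>\eta\}$ has probability $O(\exp(-cn^{2-2\alpha}))$ and can be discarded. On its complement $H_n\ge cn$ and $|r_n-1|\le1/2$. There $\gamma_n$ differs from
\[
\frac{8\eps(1-\eps^2)\rho^{3/2}}{3\alpha-1}\,n^{-1/2}
\]
by $O(n^{\alpha-3/2})$ in $L^1$. Theorem \ref{thm:edge} and Taylor's formula in $r_n$ give, uniformly in $x$,
\begin{align*}
P\big(D_n\le x\sqrt{n/\rho}\mid\F_n\big)=\Phi(x)&+\varphi(x)\Big\{-\frac{r_n-1}2x+\frac{(r_n-1)^2}8(3x-x^3)+\frac{\gamma_n}6(1-x^2)\Big\}\\
&+O\big(|r_n-1|^3+n^{-1/2}|r_n-1|+n^{-1}\big).
\end{align*}
Now take expectations. All the errors are $o(n^{2\alpha-2})$, because $1/2<\alpha<1$.

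For the normalization by $\sqrt{\Var D_n}$, replace $r_n$ by $r_n/E[r_n]$. This variable has mean $1$ and variance $(4\rho^2\eps^2\Var L+o(1))n^{2\alpha-2}$, which gives the second expansion.
\end{proof}

\section{Strong approximation}\label{sec:kmt}

We prove Theorem \ref{thm:kmt} (i). The walk is cut into blocks, and Sakhanenko's theorem is applied in each block. To keep the errors from accumulating, we cancel the error of each block by a small shift of the Gaussian variables in a neighbouring block. Such shifts change the law only in an absolutely continuous way, and Lemma \ref{lem:tail} repairs this at the end. Throughout, $\G$ is the law of a sequence of independent standard normal variables.

Fix $\nu$ with $3(1-\theta)/2<\nu<1/2$. For $i\ge1$ put
\[
n_i:=i^3,\quad I_i:=\{n_i+1,\dots,n_{i+1}\},\quad\ell_i:=|I_i|\asymp i^2,\quad A_i:=a_{n_i}.
\]
For $k\in I_i$ we have $a_k\asymp A_i$ and $b_k/a_k\asymp i^{-3}$. By \eqref{eq:mu}, \eqref{eq:div} and \eqref{eq:theta}, for each $R>0$ and all large $i$,
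\begin{equation}\label{eq:vlow}
v_k(y)\ge b_kh_{k-1}\ge ck^{\theta-1}\ge i^{-2\nu}\qquad(k\in I_i,\ |y|\le R).
\end{equation}
Choose a smooth nondecreasing function $\psi$ with $\psi(x)=1/2$ for $x\le0$ and $\psi(x)=\sqrt x$ for $x\ge1$. For $k\in I_i$ set
\[
\sigma_k(y):=i^{-\nu}\psi\big(i^{2\nu}v_k(y)\big).
\]
Then $\sigma_k(y)^2=v_k(y)$ whenever $v_k(y)\ge i^{-2\nu}$. Also
\[
i^{-\nu}/2\le\sigma_k\le1,\qquad|\sigma_k'|\le Ci^\nu b_k,\qquad|\sigma_k''|\le Ci^{3\nu}b_k^2,
\]
and $\sigma_k'(y)=0$ for $|y|>2/b_k$. For a real sequence $z=(z_k)$ and $n\in I_i$ put
\[
g_{i,n}(y):=\sum_{n_i<k\le n}\frac{\sigma_k(y)z_k}{a_k},\qquad g_i:=g_{i,n_{i+1}},\qquad\Lambda_i:=\max_{n\in I_i}\sup_y|g_{i,n}'(y)| .
\]

\begin{lemma}\label{lem:flow}
The following hold for $\G$-almost every $z$.
\begin{itemize}
\item[(i)] $\Lambda_i=O(i^{\nu-2}\sqrt{\log i})$.
\item[(ii)] For every $i$, the pointwise limit $F_i:=\lim_{j\to\infty}(\mathrm{id}+g_j)\circ\dots\circ(\mathrm{id}+g_i)$ exists. For large $i$ it is a bi-Lipschitz bijection of $\mathbb R$.
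\item[(iii)] The preimage under $F_1$ of any Lebesgue null set is null.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each $g_{i,n}'(y)$ is centered normal with standard deviation at most $Ci^{\nu-2}$. It vanishes for $|y|>Ci^{3/2}$, and a.s.\ $\max_n\sup_y|g_{i,n}''(y)|=O(i)$. Apply the Gaussian tail bound on a grid of mesh $i^{-3}$, which has polynomially many points, and use the Borel--Cantelli lemma.

(ii) Almost surely $\sum_j\Lambda_j<\infty$ and $\sum_jg_j(0)$ converges. Since $|g_j(y)-g_j(0)|\le\Lambda_j|y|$, Gronwall's inequality shows that every orbit is bounded, and hence convergent. If $\Lambda_j\le1/2$ for all $j\ge i$, then the difference quotients of $F_i$ lie between $\prod_{j\ge i}(1-\Lambda_j)$ and $\prod_{j\ge i}(1+\Lambda_j)$.

(iii) For fixed $y$ we have $1+g_j'(y)\ne0$ a.s. By Fubini's theorem, almost surely every $\mathrm{id}+g_j$ is a $C^1$ map whose derivative is nonzero almost everywhere. Preimages of null sets under such maps are null. Finally, $F_1$ is a composition of finitely many of these maps and a bi-Lipschitz map.
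\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kmt} (i)]
\emph{Step 1: freezing the memory.} For $k\in I_i$ let $\hat m_k:=m_k(M_{n_i})$ if $v_k(M_{n_i})\ge i^{-2\nu}$, and $\hat m_k:=0$ otherwise. Define a second law $Q$ for the steps. Under $Q$, $X_1$ has mean $\beta$, and given $\F_{n_i}$ the steps in $I_i$ are independent with means $\hat m_k$. We keep the definition of $M_n$ as a function of the steps.

By \eqref{eq:vlow}, $P$-a.s.\ we have $\hat m_k=m_k(M_{n_i})$ and $1-\hat m_k^2=\sigma_k(M_{n_i})^2\ge i^{-2\nu}$ for all $k\in I_i$ and large $i$. Moreover,
\[
E\Big[\sum_i\sum_{k\in I_i}i^{2\nu}b_k^2(M_{k-1}-M_{n_i})^2\Big]\le C\sum_ii^{2\nu-2}<\infty .
\]
Hence $P\ll Q$ by Theorem \ref{thm:kls}.

Under $Q$, apply Theorem \ref{thm:sak} block by block, conditionally on the past, to the variables $A_i(X_k-\hat m_k)/a_k$. This gives a probability measure $\widetilde Q$ carrying the steps and a sequence $Z$ of law $\G$. Here $Z_1$ is independent of $X_1$, and $(Z_k)_{k\in I_i}$ is independent of $(X_k,Z_k)_{k\le n_i}$. By the Borel--Cantelli lemma, $\widetilde Q$-a.s.,
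\begin{equation}\label{eq:block}
\max_{n\in I_i}\Big|\sum_{n_i<k\le n}\frac{X_k-\hat m_k-(1-\hat m_k^2)^{1/2}Z_k}{a_k}\Big|=O\Big(\frac{\log i}{A_i}\Big).
\end{equation}
Let $\widetilde P$ have density $(dP/dQ)(X)$ with respect to $\widetilde Q$. Under $\widetilde P$ the walk has its true law, and every $\widetilde Q$-a.s.\ statement remains valid. From now on ``a.s.'' refers to $\widetilde P$.

By Azuma's inequality, a.s.,
\begin{equation}\label{eq:azuma}
\max_{n\in I_i}|M_n-M_{n_i}|=O\Big(\frac{i\sqrt{\log i}}{A_i}\Big),\qquad|W-M_{n_i}|=O\Big(\frac{i^{3/2}\sqrt{\log i}}{A_i}\Big).
\end{equation}
The first bound gives $\sum_{k\in I_i}|\hat m_k-\bar m_k|/a_k=O(\sqrt{\log i}/A_i)$. With \eqref{eq:block} we obtain, for $n\in I_i$ and $z=Z$,
\begin{equation}\label{eq:Mblock}
M_n-M_{n_i}=g_{i,n}(M_{n_i})+O(\log i/A_i).
\end{equation}

\emph{Step 2: cancelling the errors forward in time.} Put $Y_1:=\widetilde Z_1:=Z_1$. Recursively, with $e_i:=M_{n_i}-Y_{n_i}$, define for $k\in I_i$
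\[
\widetilde Z_k:=Z_k+\frac{a_ke_i}{\ell_i\sigma_k(Y_{n_i})},\qquad Y_k:=Y_{k-1}+\frac{\sigma_k(Y_{n_i})\widetilde Z_k}{a_k}.
\]
By \eqref{eq:Mblock}, for $n\in I_i$,
\[
|M_n-Y_n|\le\Big(1-\frac{n-n_i}{\ell_i}\Big)|e_i|+\Lambda_i|e_i|+O\Big(\frac{\log i}{A_i}\Big),
\]
where $\Lambda_i$ is evaluated at $z=Z$. Taking $n=n_{i+1}$ gives $A_{i+1}|e_{i+1}|\le o(1)A_i|e_i|+O(\log i)$. So $A_ie_i=O(\log i)$, and
\begin{equation}\label{eq:MY}
M_n-Y_n=O(\log n/a_n)\quad\text{a.s.}
\end{equation}
The shift in $I_i$ is determined by $(X_k,Z_k)_{k\le n_i}$, and
\[
\sum_{k\in I_i}(\widetilde Z_k-Z_k)^2=O(i^{2\nu-2}\log^2i),
\]
which is summable. Apply Lemma \ref{lem:shift} (i) under $\widetilde Q$ and use $\widetilde P\ll\widetilde Q$. It follows that the law of $\widetilde Z$ under $\widetilde P$ is absolutely continuous with respect to $\G$. In particular Lemma \ref{lem:flow} applies to $z=\widetilde Z$, and we use this value of $z$ from now on.

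\emph{Step 3: separating $W$ from the noise.} We have $Y_{n_{i+1}}=Y_{n_i}+g_i(Y_{n_i})$, and $Y_n\to W$ by \eqref{eq:MY}. Thus $W=F_i(Y_{n_i})$ for all $i$, and in particular $W=F_1(\widetilde Z_1)$.

The map $F_1$ depends only on $(z_k)_{k\ge2}$. By Lemma \ref{lem:flow} (iii) and Fubini's theorem, the law of $(F_1(z_1),(z_k)_{k\ge2})$ under $\G$ is absolutely continuous with respect to $\mathrm{Leb}\otimes\G$. The same is therefore true of the law of $(W,(\widetilde Z_k)_{k\ge2})$. Writing $P_W$ for the law of $W$, we conclude that
\begin{equation}\label{eq:ac}
\mathrm{Law}\big(W,(\widetilde Z_k)_{k\ge2}\big)\ll P_W\otimes\G .
\end{equation}

\emph{Step 4: cancelling the errors backward in time.} It remains to replace $\sigma_k(Y_{n_i})$ by $\sigma_k(W)$. Define
\[
\eta_i(w,z):=g_i(F_i^{-1}(w))-g_i(w)
\]
if $F_i$ exists and is a homeomorphism and this quantity has modulus at most $1/A_i$. Put $\eta_i:=0$ otherwise. Then $\eta_i$ depends only on $w$ and $(z_k)_{k>n_i}$. By \eqref{eq:azuma}, \eqref{eq:MY} and Lemma \ref{lem:flow},
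\begin{equation}\label{eq:small}
\Lambda_i|W-Y_{n_i}|=O(i^{\nu-1/2}\log i/A_i)=o(1/A_i).
\end{equation}
So at $(w,z)=(W,\widetilde Z)$ we have $\eta_i=g_i(Y_{n_i})-g_i(W)$ for all large $i$. Set
\[
Z_k^*:=\widetilde Z_k+\frac{a_k\eta_{i+1}}{\ell_i\sigma_k(W)}\qquad(k\in I_i).
\]
For fixed $w$, the shift in $I_i$ is a function of the later blocks, and its squared norm is at most $Ci^{2\nu-2}$. By Lemma \ref{lem:shift} (ii), \eqref{eq:ac} also holds for $Z^*$. For large $j$,
\[
\sum_{k\in I_j}\frac{\sigma_k(W)Z_k^*}{a_k}=g_j(W)+\eta_{j+1}=Y_{n_{j+1}}-Y_{n_j}+\eta_{j+1}-\eta_j .
\]
These terms telescope. The incomplete block containing $n$ is controlled by \eqref{eq:small}, and we get
\[
\sum_{k>n}\frac{\sigma_k(W)Z_k^*}{a_k}=W-Y_n+O(1/a_n).
\]

\emph{Step 5: conclusion.} Lemma \ref{lem:tail} provides a sequence $Z'$ of law $\G$, independent of $W$, with $Z_k'=Z_k^*$ for all large $k$. By \eqref{eq:MY},
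\begin{equation}\label{eq:final}
D_n=-a_n\sum_{k>n}\frac{\sigma_k(W)Z_k'}{a_k}+O(\log n)\quad\text{a.s.}
\end{equation}
Define $B$ at the time $\sum_{k>n}\sigma_k(W)^2/a_k^2$ to be $-\sum_{k>n}\sigma_k(W)Z_k'/a_k$. Interpolate by independent Brownian bridges, and continue by an independent Brownian motion after the largest of these times. Given $W$, the process $B$ is a standard Brownian motion, so it is independent of $W$. By \eqref{eq:vlow} these times equal $t_n(W)$ for large $n$.
\end{proof}

\section{Sharpness and constant bias}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:kmt} (ii)]
This is the classical argument of Erd\H os and R\'enyi \cite{ER}. By \eqref{eq:vlow}, $v_k(W)\ge c>0$ for large $k$. Take $N=2^j$, and place $\lfloor N/\ell\rfloor$ disjoint windows of length $\ell=\lceil\delta\log N\rceil$ in $(N,2N]$.

Given $W$, the increments of $a_NB(t_n(W))$ over these windows are independent and normal, with variance at least $c\ell/4$. Almost surely, for all large $j$, one of them exceeds $c'\sqrt\delta\log N$, where $c'>0$ does not depend on $\delta$. The increments of $a_NM_n$ over the same windows have modulus at most $2\ell$. Since
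\[
D_n/a_n-B(t_n(W))=M_n-W-B(t_n(W)),
\]
it suffices to choose $\delta$ with $c'\sqrt\delta>2\delta$.
\end{proof}

The remaining lower bounds compare quadratic variations. Given a partition of an interval of integers into $J$ subintervals of comparable lengths, let $\|U\|$ be the Euclidean norm of the vector of the $J$ increments of a sequence $U$. Then
\begin{equation}\label{eq:norm}
\big|\|U\|-\|U'\|\big|\le2\sqrt J\max|U-U'| .
\end{equation}
If the increments of $U$ are independent centered normal variables whose variances are comparable and sum to $\tau$, then Chebyshev's inequality gives
\begin{equation}\label{eq:chi}
\|U\|^2=\tau\big(1+O_P(J^{-1/2})\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:kmt} (iii)]
Let $N_1<N_2<\cdots$ be even integers. Put $\eps_n=0$ if $N_l\le n<2N_l$ for some $l$, and $\eps_n=1-n^{\theta-1}$ otherwise. By \eqref{eq:h}, $h_n\ge cn^{\theta-\alpha}$ for $n\ge2$, so \eqref{eq:div} and \eqref{eq:theta} hold.

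Let $N=N_l$. If the $N_l$ grow fast enough, then \eqref{eq:h} gives $1-\mu_k\asymp N^{\theta-1}$ for $N/2<k\le N$. Put $\tau(y):=\sum_{N/2<k\le N}v_k(y)/a_k^2$. For bounded $y$ and large $l$,
\[
\tau(y)\asymp N^\theta/a_N^2,\qquad|\tau'(y)|\asymp1/a_N .
\]
Partition $(N/2,N]$ into $J\asymp N^{\theta/2}$ intervals. Since $\alpha<\theta$, we have $E[\bar v_k^2]^{1/2}\le CN^{\theta-1}$ in this range. By Rosenthal's inequality \cite[Theorem 2.12]{HH}, each of the $J$ increments of $M$ has fourth moment $O(N^\theta/a_N^4)$. The square of an increment minus the corresponding sum of $\bar v_k/a_k^2$ is a martingale difference, so
\[
\|M\|^2=\sum_{N/2<k\le N}\frac{\bar v_k}{a_k^2}+O_P\Big(\frac{N^{3\theta/4}}{a_N^2}\Big)=\tau(M_N)+O_P\Big(\frac{N^{3\theta/4}}{a_N^2}\Big).
\]
The second equality uses $E|M_N-M_{k-1}|\le CN^{\theta/2}/a_N$.

Suppose that \eqref{eq:kmt} holds. Then \eqref{eq:norm}, and \eqref{eq:chi} applied conditionally on $W$, give
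\[
\|M\|^2=\tau(W)+O_P\big(N^{3\theta/4}\log N/a_N^2\big).
\]
Comparing the two expressions and using $|\tau'|\asymp1/a_N$, we get
\[
|D_N|=a_N|W-M_N|=O_P(N^{3\theta/4}\log N)=o_P(\sqrt N).
\]
On the other hand, $\bar v_k\ge1-\alpha^2$ for $N<k\le2N$, so $\Var D_N\ge cN$. This contradicts Theorem \ref{thm:crit} (i).
\end{proof}

To reach the endpoints in Theorem \ref{thm:const} (ii) we use the pursuit strategy of Lifshits and Setterqvist \cite{LS}, in a strip of growing width.

\begin{lemma}\label{lem:string}
Let $\mathsf B$ be a Brownian motion, and let $\delta(t)$ be a deterministic step function with $|\delta(t)|\le Ct^{-1/4}$. There is an adapted process $u$ such that, a.s., $\int_4^\infty u^2dt<\infty$ and
\[
U(t):=\int_4^t\delta\,d\mathsf B-\int_4^tu\,ds=O(\log t).
\]
\end{lemma}

\begin{proof}
For $j\ge2$ put $\omega=\pi/(2j)$. On $[2^j,2^{j+1}]$ solve
\[
dU=\delta\,d\mathsf B-u\,dt,\qquad u:=\delta^2\omega\tan(\omega U).
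\]
By induction we may assume $|U(2^j)|<j-1$. For $f(x)=-\log\cos(\omega x)$, It\^o's formula shows that, as long as $|U|<j$,
\[
f(U(t))+\frac{\omega^2}2\int_{2^j}^t\delta^2\big(\tan^2(\omega U)-1\big)\,ds
\]
is a local martingale. It is bounded below, so $U$ does not reach $\pm j$. Since $f(j-1)\le\log j$, we also get
\[
E\int_{2^j}^{2^{j+1}}\delta^2\omega^2\tan^2(\omega U)\,dt\le C2^{j/2}j^{-2}+2\log j .
\]
Multiplying by $\sup\delta^2\le C2^{-j/2}$ gives a summable bound for $E\int_{2^j}^{2^{j+1}}u^2dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
(i) We have $D_n=S_n-\eps n-Ln^\alpha+o(1)$. By \eqref{eq:mconst},
\[
\frac{t_n(W)}{\Gamma(\alpha+1)^2}=\tau_n+O(n^{-2\alpha}),\qquad\tau_n:=\frac{n^{1-2\alpha}}\rho-\frac{2\eps L}{n^\alpha}-\frac{\alpha^2L^2}n .
\]
The claim follows from \eqref{eq:kmt}, Brownian scaling and L\'evy's modulus of continuity.

(ii) Put $\chi=2-2\alpha$ if $\eps=0$, and $\chi=1-\alpha$ otherwise. The stated condition is $\chi\ge1/4$.

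Suppose that it holds. By \eqref{eq:mconst},
\[
\delta_k:=\frac{\sigma_k(W)}{\sqrt{1-\eps^2}}-1=O(k^{-1/4}).
\]
Write the variables in \eqref{eq:final} as $Z_k'=\mathsf B(k)-\mathsf B(k-1)$, with $\mathsf B$ a Brownian motion independent of $W$. Apply Lemma \ref{lem:string} conditionally on $W$, with $\delta(t)=\delta_{\lceil t\rceil}$, and put $Z_k'':=Z_k'+\int_{k-1}^ku\,dt$ for $k>4$. Then $(1+\delta_k)Z_k'-Z_k''=U(k)-U(k-1)$. Summation by parts turns \eqref{eq:final} into
\[
D_n=-a_n\sqrt{1-\eps^2}\sum_{k>n}\frac{Z_k''}{a_k}+O(\log n).
\]
Since $\int u^2dt<\infty$, Girsanov's theorem and stopping show that the law of $(W,Z'')$ is absolutely continuous with respect to $P_W\otimes\G$. By Lemma \ref{lem:tail} we may replace $Z''$ by a sequence of law $\G$ that is independent of $W$. We then construct $B'$ as in Step 5 and rescale as in (i).

Conversely, let $\chi<1/4$ and suppose that $B'$ exists. Realize it together with the Brownian motion $B$ of (i) and the same walk. With $\tau_n^0=n^{1-2\alpha}/\rho$ we then have
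\[
B(\tau_n)-B'(\tau_n^0)=O(n^{-\alpha}\log n)\quad\text{a.s.}
\]
Take $N=J^2$ and divide $(N,2N]$ into $J$ equal intervals. Apply \eqref{eq:chi} to $B'(\tau_n^0)$, and conditionally on $L$ to $B(\tau_n)$. Together with \eqref{eq:norm}, this gives
\[
\frac{\tau_N-\tau_{2N}}{\tau_N^0-\tau_{2N}^0}-1=O_P(N^{-1/4}\log N).
\]
But on $\{L\ne0\}$, which has positive probability, the left side has exact order $N^{-\chi}$. This is a contradiction.
\end{proof}

\appendix
\section{}

\subsection{Lemmas on Gaussian measures}

The first lemma is a form of the Cameron--Martin--Girsanov theorem.

\begin{lemma}\label{lem:shift}
Let $Z$ have law $\G$, and split it into finite blocks $Z^{(1)},Z^{(2)},\dots$. Let $c=(c^{(i)})$ be a random shift. Assume one of the following.
\begin{itemize}
\item[(i)] For some filtration $(\mathcal H_i)$, the shift $c^{(i)}$ is $\mathcal H_{i-1}$-measurable, while $Z^{(i)}$ is $\mathcal H_i$-measurable and independent of $\mathcal H_{i-1}$.
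\item[(ii)] Each $c^{(i)}$ is a function of $(Z^{(j)})_{j>i}$, and $|c|^2:=\sum_i|c^{(i)}|^2$ is bounded by a constant.
\end{itemize}
Then $P(Z+c\in\mathcal N,\ |c|^2<\infty)=0$ for every $\G$-null set $\mathcal N$.
\end{lemma}

\begin{proof}
By stopping, we may assume $|c|^2\le A$ for a constant $A$ in case (i) as well. Let $\mathcal E$ be a Borel set that depends only on the first $J$ blocks, and put
\[
R:=\exp\Big(-\sum_{i\le J}\big(c^{(i)}\cdot Z^{(i)}+|c^{(i)}|^2/2\big)\Big).
\]
Reveal these blocks one at a time, in increasing order in case (i) and in decreasing order in case (ii). This gives $E[R\,1_{\mathcal E}(Z+c)]=\G(\mathcal E)$ and $E[1/R]\le e^A$. By the Cauchy--Schwarz inequality,
\[
P(Z+c\in\mathcal E)^2\le e^A\G(\mathcal E).
\]
This extends to all Borel sets by approximation.
\end{proof}

\begin{lemma}\label{lem:tail}
Suppose that the law of $(W,Z)$ is absolutely continuous with respect to $P_W\otimes\G$. On an extension of the probability space there is a sequence $Z'$ of law $\G$, independent of $W$, such that a.s.\ $Z_k'=Z_k$ for all large $k$.
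\end{lemma}

\begin{proof}
Let $f(w,z)$ be the density, and let $f_m$ be its conditional expectation given $w$ and the first $m$ coordinates of $z$. Integrating $f_m$ over these $m$ coordinates gives $1$. So the total variation distance between the law of $(W,(Z_k)_{k>m})$ and $P_W\otimes\G$ is at most $\|f-f_m\|_1$, which tends to zero. Apply Theorem \ref{thm:gold} to the sequences $(W,Z_k)_k$ and $(W',Z_k')_k$, where $(W',Z')$ has law $P_W\otimes\G$. Eventual equality of these sequences forces $W'=W$.
\end{proof}

\subsection{Limit theorems and couplings}

\begin{theorem}[Heyde \cite{Heyde}, Theorem 1 (b)]\label{thm:heyde}
Let $d_k$ be martingale differences with $0<s_n^2:=\sum_{k\ge n}E[d_k^2]<\infty$. Assume that
\begin{itemize}
\item[(a)] $s_n^{-2}\sum_{k\ge n}d_k^2\to1$ a.s.,
\item[(b)] $\sum_ks_k^{-1}E[|d_k|;\,|d_k|>\eta s_k]<\infty$ for every $\eta>0$,
\item[(c)] $\sum_ks_k^{-4}E[d_k^4]<\infty$.
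\end{itemize}
Then $\limsup_n\pm\sum_{k\ge n}d_k\big/\sqrt{2s_n^2\log|\log s_n^2|}=1$ a.s.
\end{theorem}

The next two statements are special cases of the cited results.

\begin{theorem}[Sakhanenko \cite{Sak}]\label{thm:sak}
There is an absolute constant $c>0$ with the following property. Independent centered variables $\eta_1,\dots,\eta_\ell$ with $|\eta_k|\le2$ can be coupled with independent centered normal variables $\zeta_1,\dots,\zeta_\ell$ of the same variances so that
\[
E\Big[\exp\Big(c\max_{n\le\ell}\Big|\sum_{k\le n}(\eta_k-\zeta_k)\Big|\Big)\Big]\le1+\ell .
\]
\end{theorem}

\begin{theorem}[Kabanov, Liptser and Shiryaev; see \cite{Shir}, Chapter VII, \S6]\label{thm:kls}
Let $P$ and $Q$ be laws on $\{-1,1\}^{\mathbb N}$ with the same first marginal. For $k\ge2$, let $\bar m_k$ and $\hat m_k\in(-1,1)$ be the conditional means of the $k$th coordinate given the past, under $P$ and $Q$ respectively. If
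\[
\sum_k\frac{(\bar m_k-\hat m_k)^2}{1-\hat m_k^2}<\infty\quad P\text{-a.s.},
\]
then $P\ll Q$.
\end{theorem}

\begin{theorem}[Goldstein \cite{Gold}; see also \cite{Thor}, Chapter 4]\label{thm:gold}
Let $(U_k)$ and $(U_k')$ be random sequences in a Polish space. Suppose that the total variation distance between the laws of $(U_k)_{k\ge n}$ and $(U_k')_{k\ge n}$ tends to zero. Then the sequences can be coupled so that a.s.\ $U_k=U_k'$ for all large $k$.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{Bercu} B. Bercu, A martingale approach for the elephant random walk, J. Phys. A 51 (2018), 015201.
\bibitem{Bolt} E. Bolthausen, Exact convergence rates in some martingale central limit theorems, Ann. Probab. 10 (1982), 672--688.
\bibitem{DFHM} J. Dedecker, X. Fan, H. Hu and F. Merlev\`ede, Rates of convergence in the central limit theorem for the elephant random walk with random step sizes, arXiv:2302.06311.
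\bibitem{ER} P. Erd\H os and A. R\'enyi, On a new law of large numbers, J. Analyse Math. 23 (1970), 103--111.
\bibitem{FHM} X. Fan, H. Hu and X. Ma, Cram\'er moderate deviations for the elephant random walk, J. Stat. Mech. (2021), 023402.
\bibitem{Gold} S. Goldstein, Maximal coupling, Z. Wahrsch. Verw. Gebiete 46 (1979), 193--204.
\bibitem{HH} P. Hall and C. C. Heyde, Martingale Limit Theory and Its Application, Academic Press, 1980.
\bibitem{Heyde} C. C. Heyde, On central limit and iterated logarithm supplements to the martingale convergence theorem, J. Appl. Probab. 14 (1977), 758--775.
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I, Z. Wahrsch. Verw. Gebiete 32 (1975), 111--131.
\bibitem{KT} N. Kubota and M. Takei, Gaussian fluctuation for superdiffusive elephant random walks, J. Stat. Phys. 177 (2019), 1157--1171; arXiv:1909.02834.
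\bibitem{Kurtz} T. G. Kurtz, Strong approximation theorems for density dependent Markov chains, Stochastic Process. Appl. 6 (1978), 223--240.
\bibitem{LS} M. Lifshits and E. Setterqvist, Energy of taut strings accompanying Wiener process, Stochastic Process. Appl. 125 (2015), 401--427.
\bibitem{MiT} T. Miyazaki and M. Takei, Limit theorems for the `laziest' minimal random walk model of elephant type, J. Stat. Phys. 181 (2020), 587--602.
\bibitem{MuT} H. Murahara and G. Tokumitsu, Optimal rates in local and central limit theorems for the elephant random walk, arXiv:2610.35019.
\bibitem{Sak} A. I. Sakhanenko, Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed (in Russian), Trudy Inst. Mat. (Novosibirsk) 3 (1984), 4--49.
\bibitem{ST} G. M. Sch\"utz and S. Trimper, Elephants can always remember: exact long-range memory effects in a non-Markovian random walk, Phys. Rev. E 70 (2004), 045101.
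\bibitem{Shi} Y. Shiozawa, Remarks on the limiting behaviors of generalized elephant random walks, arXiv:2206.12595.
\bibitem{Shir} A. N. Shiryaev, Probability, 2nd ed., Springer, 1996.
\bibitem{Thor} H. Thorisson, Coupling, Stationarity, and Regeneration, Springer, 2000.
\bibitem{Tok} G. Tokumitsu, Stable functional CLTs for scaled elephant random walks, arXiv:2603.13690.
\bibitem{TY} G. Tokumitsu and K. Yano, Limit theorems for the fluctuation of the dynamic elephant random walk in the superdiffusive case, arXiv:2503.13810.
\bibitem{TV} H. Trinas and G. Valle, A superdiffusive local limit theorem for the elephant random walk and the breakdown of log-concavity, arXiv:2609.14753.
\bibitem{Zhang} L.-X. Zhang, A stochastic algorithm approach for the elephant random walk with applications, arXiv:2405.12495.
\end{thebibliography}

\end{document}
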